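# Convection prevents blow-up beyond the scaling-critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bilgin, Kalantarov and Zelik showed that the convective term $\partial_x(u|u|^p)$ prevents blow-up in generalized Kuramoto–Sivashinsky and Cahn–Hilliard equations for $p\le6$, and in a KdV-type equation for $p\le2$. They asked whether these restrictions are essential. We show that neither is. For the fourth-order equations we prove large-data global regularity in a supercritical range of $p$ that does not depend on the data. For KdV we allow every $p$. We also improve both the global existence and the blow-up exponents for Cahn–Hilliard.

## 1. Known and new results

Let $p,q>0$, $F(u)=u|u|^p$, $\lambda\in\mathbb R$ and $g\in L^2(-1,1)$. Let $f\in C^1(\mathbb R)$ satisfy $|f'(u)|\le C(1+|u|^q)$. On $(-1,1)$ we consider

$$u_t+u_{xxxx}+\lambda u_{xx}+F(u)_x=f(u)+g,\qquad u(\pm1)=u_{xx}(\pm1)=0,\tag{KS}$$

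$$u_t+(u_{xx}+f(u))_{xx}+F(u)_x=g,\qquad u(\pm1)=u_{xx}(\pm1)=0,\tag{CH}$$

$$u_t+u_{xxx}=F(u)_x+f(u)+g,\qquad u(\pm1)=u_x(1)=0.\tag{KdV}$$

To my knowledge, the best previous large-data results for these problems are those of [1].

| | Known [1] | This paper |
|---|---|---|
| (KS), global regularity | $q\le p\le6$ | $q\le p<p_*$, where $p_*>6$ |
| (CH), global regularity | $q\le p/2$, $p\le6$ | $q<3p/5$, $p<p_*$ |
| (CH), blow-up | $q>p+1$ (or $q\ge2p$, by the method of [2]) | $q>p$ |
| (KdV), global regularity | $q\le p\le2$ | $q\le p$, all $p$ |

For (KS) and (KdV) the condition $q\le p$ is sharp [1]. For periodic (CH) with convection $uu_x$, [2] gives global existence for $q<4/9$ and blow-up for $q\ge2$. Related whole-space and half-line problems are treated in [3, 4], in ranges not exceeding the $L^2$-critical exponent. That exponent is $p=6$ for the fourth-order equations and $p=4$ for KdV.

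We write $\|\cdot\|_r$ for the $L^r$ norm and $\|\cdot\|=\|\cdot\|_2$. The letter $Q$ denotes increasing functions independent of $u_0$, $g$ and $t$.

**Theorem 1.** There is an absolute constant $p_*>6$ with the following property. Let $p<p_*$. Assume $q\le p$ for (KS), or $q<3p/5$ for (CH). Then every $u_0\in H_0^1$ gives a unique global solution, and for some $\alpha>0$
$$\|u(t)\|_{H^1}\le Q(\|u_0\|_{H^1})e^{-\alpha t}+Q(\|g\|).$$

**Theorem 2.** Let $q>p$, and let $f(u)=|u|^{q+1}$ or $f(u)=u|u|^q$. Put $G(u)=\int_0^uf$ and $E(u)=\int(\frac12u_x^2-G(u))$. There is $E_*=E_*(p,q,\|g\|)$ such that every solution of (CH) with $E(u_0)<-E_*$ blows up in finite time.

**Theorem 3.** Let $p>0$ be arbitrary and $q\le p$. For every $u_0\in H_0^1$, (KdV) has a unique mild solution in $C([0,\infty);L^2)\cap L^\infty(0,\infty;H_0^1)$. It belongs to $H^3$ for $t>0$, and, uniformly in $u_0$,
$$\|u(t)\|_{H^1}^2\le C\big(1+\|g\|^2+t^{-1-2/p}\big),\qquad \|u(t)\|_{H^3}\le Q(\|g\|+1/t).$$

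The gain $p_*-6$ is effective but small, and I have not computed it. I do not settle the fourth-order problems for large $p$, or (CH) for $3p/5\le q\le p$.

**Methods.** Theorem 1 rests on an $L^{2+\varepsilon}$ estimate. Testing with $u|u|^\varepsilon$ fails where $u$ changes sign, so we sum truncated nonlocal energies over all scales. The gain of a small exponent is in the spirit of Meyers' estimate. The use of convection as a coercive term comes from work on the Burgers flux [5, 6, 7]. In particular, [7] corrects the energy by a functional of the smoothed slope, as we do in Section 5. Theorem 3 combines Kato's exponential weight, used also in [1], with a Hardy weight that cancels the boundary term left uncontrolled in [1].

## 2. Preliminaries for (KS) and (CH)

In (CH) we may assume $f(0)=0$. We use the standard local theory, as in [1]. For $u_0\in H_0^1$ there is a unique local solution with $u\in C_tH_0^1$, $u_{xx}\in L^2_tH_0^1$ and $u_t\in L_t^2H^{-1}$. It continues as long as its $H^1$ norm stays bounded.

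Our starting point is the estimate
$$\|u(t)\|^2+\int_t^{t+1}\|u_{xx}\|^2\le C\|u_0\|^2e^{-\alpha t}+C(1+\|g\|^2),\tag{2.1}$$
where the integral is restricted to the interval of existence. For (KS) with $q\le p$ and any $p>0$, this is [1, Theorem 3.1]. For (CH) with $q<3p/5$ and $p\le6.1$, we prove it in Section 5.

Extend $u$ oddly across $\pm1$ to $\mathbb T=\mathbb R/4\mathbb Z$. Let $\sigma=1$ on $(-1,1)$ and $\sigma=-1$ on $(1,3)$. Then
$$u_t=-u_{xxxx}-(\sigma F(u))_x+S,\tag{2.2}$$
where $S$ is the odd extension of $f(u)+g-\lambda u_{xx}$ or of $g-f(u)_{xx}$.

We work with rescaled functions $U(x)=u(\ell x)/\delta$, where $\ell\le1/4$ and $u\in H^3(\mathbb T)$. We rescale $\sigma$ without renaming it. No constant will depend on the length $4/\ell$ of the circle.

Fix an even $\beta\in C_c^\infty(-2,2)$ with $0\le\beta\le1$ and $\beta=1$ on $[-1,1]$. Fix an even $\rho\in C_c^\infty(-1,1)$ with
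$$\int\rho=1,\qquad\int y^2\rho=0,\qquad0\le\hat\rho\le1.$$
For example, take $\hat\rho=1-(1-\hat\rho_1^{\,2})^2$, where $\rho_1$ is a narrow even mollifier. Define
$$I_x=[x-1,x+1],\qquad a=\rho*U,\qquad b=a_x,\qquad d(x)=\int_{I_x}U_{xx}^2.$$
Both $U$ and $a$ vanish at the jumps of $\sigma$. For $|y|\le1$, Taylor's formula gives
$$U(x+y)=a+by+r(y),\qquad |r|+|r'|\le C\sqrt d,\qquad|\partial_x^ia|\le C_i\sqrt d\quad(i\ge2).\tag{2.3}$$

Since $\hat\rho^2+(1-\hat\rho)^2\le1$, every $w\in L^2$ and every measurable set $\mathcal G$ satisfy
$$\|w\|^2-\int_{\mathcal G}(\rho*w)^2\ge\|w-\rho*w\|^2+\int_{\mathcal G^c}(\rho*w)^2\ge\tfrac12\|w-1_{\mathcal G}\,\rho*w\|^2.\tag{2.4}$$

Partition the circle into *cells* $J$ of length between $1/2$ and $1$. Put $J'=J+[-1,1]$ and $J''=J+[-4,4]$. These enlargements have bounded overlap. Set $D_J=\int_{J'}U_{xx}^2$ and $N_J=1+D_J$.

If a closed set $\Omega$ meets $J$, then $\tilde J=\bigcup_{x\in J\cap\Omega}I_x\subset J'$ is an interval, and it is the union of two of these windows. If $w=U-\text{const}$ satisfies $\|w\|_{L^2(\tilde J)}\le C$, the Gagliardo–Nirenberg inequalities on $\tilde J$ give
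$$\|w\|_\infty\le CN_J^{1/8},\qquad\|w_x\|\le CN_J^{1/4},\qquad\int|w|^s\le CN_J^{(s-2)/8}\quad(s\ge2).\tag{2.5}$$

Other notation is local to each section.

## 3. A truncated energy at unit scale

In this section $6\le p\le6.1$, and all constants are absolute. A dot denotes differentiation in the direction $\dot U=-U_{xxxx}-(\sigma F(U))_x$. Put
$$M(x)=\|U\|_{L^\infty(x-3,x+3)}+\|U_{xx}\|_{L^2(x-3,x+3)}.$$

**Proposition 4.** There are a functional $\mathcal E$, with $L^2$ gradient $\mathcal E'$, and constants $c,C,K_1>0$ such that:

- **(a)** $\dot{\mathcal E}\le-c\int_{\{M>K_1\}}U_{xx}^2+C\int_{\{M\le K_1\}}MU_{xx}^2$;
- **(b)** $\mathcal E(U)\ge\frac18\int_{\{|U|>4\}}U^2-C|\{|a|\ge1\}|$;
- **(c)** $|\mathcal E(U)|\le C\|U\|^2$ and $\|\mathcal E'(U)\|_{H^1}\le C\|U\|_{H^1}$;
- **(d)** if $\|U\|_\infty\le c$, then $\mathcal E(U)=\|U\|^2-\|\rho*U\|^2$ and $\mathcal E'(U)=2(U-\rho*\rho*U)$.

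**Proof.** Let $A(x)=\max_{I_x}|U|$ and $\Phi=\rho*(\sigma F(U))$. Then $|a|\le CA$ and $\dot a=-\Phi_x-a_{xxxx}$. For a constant $K\ge4$, put
$$\mathcal B=\{|a|\le3K,\ |b|\le4\},\qquad\mathcal G=\mathcal B\cap\{d\le1\}.$$
By (2.3), we can fix $K$ so large that, at all points of $\mathcal G$ with $|a|\ge K/2$,
$$|U|\ge K/4\ \text{ on }I_x,\qquad\Gamma:=\int\rho(y)F'''(a+by)\,dy\ge1.\tag{3.1}$$
The inequalities in Steps 1–3 are asserted on $\mathcal G$. There $A$, $a$, $\Phi$ and the derivatives of $a$ and $\Phi$ are bounded.

**Step 1: the truncated density.** Choose an even $\zeta\in C_c^\infty(-2,2)$ with
$$\zeta(z)=z^2\ \text{ on }[-1,1],\qquad\zeta(z)\le z^2,\qquad\int_0^\infty\zeta F''=0.$$
To obtain it, subtract from $z^2\beta(z)$ a multiple of an even bump supported in $1<|z|<2$. The function $Z(z)=\int_0^z\zeta''F$ then vanishes at $0$ and for $|z|\ge2$. Set
$$H=\zeta(a)\beta(b),\qquad\Psi=H_a-(H_b)_x,$$
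$$P_1=-H_b\dot a+\Psi\Phi+\Psi b_{xx}-\Psi_xb_x-\sigma Z(a)\beta(b).$$
Direct differentiation gives
$$\dot H+(P_1)_x=\Psi_x\Phi-\Psi_{xx}b_x-(\sigma Z(a)\beta(b))_x.$$
This vanishes unless $|a|,|b|\le2$. For $|b|\ge1$ it is bounded, hence $O(b^4)$. For $|b|<1$ it equals
$$\zeta''(a)\,b\,(\Phi-\sigma F(a))-\zeta''(a)b_x^2-\zeta'''(a)b^2b_x.$$

We claim that
$$|\Phi-\sigma F(a)|\le CA\big(|b|^3+|b|\sqrt d+d\big).$$
If $\sigma$ is constant on $I_x$, expand $F(U(x+y))$ about $a$, using $|F''|+|F'''|\le CA$. The linear term has zero $\rho$-average, and so does the term $b^2y^2$. This gives the claim. Otherwise $U$ vanishes somewhere in $I_x$, so $A\le C(|b|+\sqrt d)$, and the claim follows from $|\Phi|+|F(a)|\le CA^4$.

For $|a|\le1$ we have $\zeta''=2$ and $\zeta'''=0$. For $|a|>1$ we have $A\ge c$. Hence
$$\dot H+(P_1)_x\ge-2b_x^2-C\,1_{\{|a|,|b|\le2\}}b^4-CAd.\tag{3.2}$$

**Step 2: moving the quartic error away from $a=0$.** Choose a smooth cutoff $0\le\phi\le1$, equal to $1$ on $K\le|z|\le2K$ and supported in $K/2\le|z|\le3K$. Put
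$$\omega=\phi(a)\beta(b/2),\qquad P_2=a\beta(a/K)\,\beta(b/2)^2b^3.$$
In $(P_2)_x$, the term containing $b_x$ is supported in $|a|\le2K$. It is bounded there by
$$C|a|\beta(b/2)b^2\sqrt d\le\tfrac12\beta(b/2)^2b^4+CAd.$$
The other term equals $\beta(b/2)^2b^4$ for $|a|\le K$ and is $O(\omega^2b^4)$ elsewhere. Thus
$$(P_2)_x\ge\tfrac12\,1_{\{|a|,|b|\le2\}}b^4-C\omega^2b^4-CAd.\tag{3.3}$$

**Step 3: convection bends affine profiles.** Let $v=\sigma F'(a)$, and write $\mathsf Dz=\dot z+vz_x$. Define
$$R=-\sigma\omega^2bb_x,\qquad P_3=vR-\sigma\omega^2b\,\partial_x^5a.$$
These are smooth, because $\omega=0$ near the jumps of $\sigma$. Where $\omega\ne0$, (3.1) shows that $\sigma$ is constant on $I_x$. Integrate
$$F(U(x+y))=F(a+by)+F'(a)r(y)+O(|b|\sqrt d+d)$$
against derivatives of $\rho$. For $i=1,2,3$ this gives
$$\partial_x^i\Phi=\sigma b^i\int\rho(y)F^{(i)}(a+by)\,dy+1_{\{i\ge2\}}\,v\,\partial_x^ia+O(|b|\sqrt d+d).$$
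Therefore
$$|\mathsf Da|+|\mathsf Db|\le C(b^2+\sqrt d),\qquad \mathsf D(b_x)=-\sigma\Gamma b^3-\partial_x^6a+O(|b|\sqrt d+d).$$
Both $\mathsf D(\omega^2b)$ and $(\omega^2b)_x$ are $O(\omega(b^2+\sqrt d))$, and $v_x=O(|b|)$. The sixth derivatives cancel in $\dot R+(P_3)_x$, leaving
$$\dot R+(P_3)_x=\Gamma\omega^2b^4+O\big(\omega(b^2\sqrt d+d)\big)\ge\tfrac12\omega^2b^4-CAd.\tag{3.4}$$

Choose $\kappa_2$, and then $\kappa_3$, large. Set $\mathcal H=H+\kappa_3R$ and $\mathcal P=P_1+\kappa_2P_2+\kappa_3P_3$. Both vanish outside $\mathcal B$. By (3.2)–(3.4),
$$\dot{\mathcal H}+\mathcal P_x\ge-2b_x^2-CAd\qquad\text{on }\mathcal G.\tag{3.5}$$

**Step 4: the functional.** For a large constant $\Lambda$, put
$$e(x)=\int_{I_x}U^2,\qquad\chi=\beta(e/\Lambda),\qquad\eta=\Lambda^{-1}\beta'(e/\Lambda)\mathcal H,$$
and define
$$\mathcal E(U)=\int(U^2-\chi\mathcal H).$$
The local energy identity reads $\dot e=-2(d+V_{xx}+Y)$, where
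$$V=\int_{I_x}(UU_{xx}-U_x^2),\qquad Y=\tfrac{p+1}{p+2}\big[\sigma|U|^{p+2}\big]_{x-1}^{x+1}.$$
Integrating by parts,
$$\dot{\mathcal E}=-2\Big(\|U_{xx}\|^2-\int_{\mathcal G}b_x^2\Big)+2\int\eta d+\int\mathcal R,\tag{3.6}$$
$$\mathcal R=-\chi(\dot{\mathcal H}+\mathcal P_x)-2\cdot1_{\mathcal G}b_x^2-\chi_x\mathcal P+2\eta_{xx}V+2\eta Y.$$

Let $\tau=(U_{xx}-1_{\mathcal G}b_x)^2$. By (2.4), the first term in (3.6) is at most $-\int\tau$. Since $b_x$ is bounded on $\mathcal G$, there is $B_0$, independent of $\Lambda$, such that every interval $I$ of length at most $9$ satisfies
$$\int_IU_{xx}^2\ge B_0\quad\Longrightarrow\quad\int_IU_{xx}^2\le4\int_I\tau.\tag{3.7}$$

On $\mathcal B$ we have $e\le C(1+d)$ and $|\mathcal H|\le C(1+\sqrt e)$. For large $\Lambda$ it follows that $e<\Lambda$ on $\mathcal G$, that $d\ge B_0$ wherever $\eta\ne0$, and that $|\eta|\le C\Lambda^{-1/2}$. By (3.7), we can fix $\Lambda$ so that $2\int|\eta|d\le\frac14\int\tau$. Then
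$$\dot{\mathcal E}\le-\tfrac34\int\tau+\int\mathcal R.\tag{3.8}$$
The density $\mathcal R$ vanishes outside $\Omega=\mathcal B\cap\{e\le2\Lambda\}$. By (3.5), $\mathcal R\le CAd$ on $\mathcal G$.

**Step 5: the remainder is sublinear in the dissipation.** Let $J$ meet $\Omega$, and write $N=N_J$. Since $\int_{\tilde J}U^2\le4\Lambda$, (2.5) applies to $U$.

On $J\cap\Omega$ all derivatives of $a$ are bounded. The quantities $\dot{\mathcal H}$, $\mathcal P$ and $\mathcal P_x$ are affine in $\Phi$ and its derivatives, which are bounded by $C\int_{I_x}|U|^{p+1}$. Thus
$$|\dot{\mathcal H}|+|\mathcal P|+|\mathcal P_x|\le CN^{(p-1)/8},\qquad|V|\le CN^{1/2},\qquad|\eta_{xx}|\le C(1+e_x^2+|e_{xx}|).$$
Moreover $e_x=U^2(x+1)-U^2(x-1)$, and $x\pm1\in\tilde J$. Integrating over $J\cap\Omega$, we get
$$\int|e_x|\le C,\qquad\int(e_x^2+|e_{xx}|)\le CN^{1/4},\qquad\int|Y|\le CN^{p/8}.$$
Hence
$$\int_J|\mathcal R|\le CN_J^{7/8}.\tag{3.9}$$

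**Step 6: summing over cells.** Call $J$ *heavy* if $\int_{J''}U_{xx}^2\ge B$, where $B\ge B_0+1$. By (3.7) and (3.9), heavy cells contribute at most $CB^{-1/8}\int\tau$ to $\int\mathcal R$. Fix $B$ so that this is at most $\frac14\int\tau$.

Call $J$ *light* if it meets $\Omega$ and is not heavy. Then $|U|\le C$ on $J''$, so $M\le K_1$ on $J'$ for an absolute constant $K_1$. We claim that
$$\int_J\mathcal R\le C\int_{J'}MU_{xx}^2.$$
If $D_J\le1$, then $J\cap\Omega\subset\mathcal G$, and the claim follows from $\mathcal R\le CAd$. If $D_J>1$, then $M\ge1$ on $J'$, and it follows from (3.9). So (3.8) gives
$$\dot{\mathcal E}\le-\tfrac12\int\tau+C\int_{\{M\le K_1\}}MU_{xx}^2.$$
Light cells do not meet $\{M>K_1\}$. Heavy cells are controlled by (3.7), and $\tau=U_{xx}^2$ on all other cells. Thus $\int_{\{M>K_1\}}U_{xx}^2\le C\int\tau$, which proves (a).

Part (b) follows from (2.4) with the set $\{|a|\le2\}$, because $\chi H\le1_{\{|a|\le2\}}a^2$ and $|\chi R|\le C\,1_{\{|a|\ge1\}}$.

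Finally, let $\mathcal H_i$ be the partial derivative of $\mathcal H$ with respect to $\partial_x^ia$. Then
$$\mathcal E'(U)=2U-\sum_{i=0}^2(-1)^i\rho^{(i)}*(\chi\mathcal H_i)-2U\,(1_{[-1,1]}*\eta).$$
Here $|\chi\mathcal H|\le Ca^2$, $|\chi\mathcal H_i|\le C|a|$, and $1_{[-1,1]}*\eta$ is bounded in $W^{1,\infty}$. This gives (c). Part (d) is immediate from the definitions. ∎

## 4. Proof of Theorem 1

Assume $p\le6.1$ and (2.1). Consider a time interval $[t_0,t_1]$ of length at most $1$ on which the solution exists. Let $R_0$ bound $\|g\|$, $\sup_t\|u\|$ and $\int\|u_{xx}\|^2dt$ on it. Constants $C_0$ may depend on $R_0$ and on the equation.

Put $N=1+\|u_{xx}\|^2$. By interpolation, $\|f(u)\|_1\le C_0N^{5.1/8}$ for (KS), and $\|f(u)_x\|\le C_0N^{q/8+1/4}$ for (CH), where $q<11/3$. In both cases
$$\|S\|_{H^{-1}}\le C_0N^{17/24}.\tag{4.1}$$

**Proposition 5.** There is an absolute $\varepsilon\in(0,1/30]$ such that, for $6\le p\le6.1$, $s=2+\varepsilon$ and $t\in[t_0,t_1]$,
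$$\|u(t)\|_s^s\le C_0\big(1+\|u(t_0)\|_{H^1}^2\big).$$

**Proof.** For $j\ge2$ let $\ell_j=2^{-j}$ and $k_j=\theta^j$, where $\theta=2^{3/p}$. The scaling $u(\ell_jx,\ell_j^4t)/k_j$ preserves the principal part of (2.2). Define
$$\mathcal E_j(u)=k_j^2\ell_j\,\mathcal E\big(u(\ell_j\cdot)/k_j\big),\qquad\mathcal L_n=\sum_{j=2}^nk_j^\varepsilon\mathcal E_j,$$
$$M_j(x)=k_j^{-1}\Big(\|u\|_{L^\infty(x-3\ell_j,x+3\ell_j)}+\ell_j^{3/2}\|u_{xx}\|_{L^2(x-3\ell_j,x+3\ell_j)}\Big).$$
The map $\mathcal E'$ is continuous on $H^1$ and has linear growth, so mollification in time justifies the chain rule. By Proposition 4(a),
$$\frac d{dt}\mathcal L_n\le\int u_{xx}^2\sum_{j=2}^nk_j^\varepsilon\big(-c\,1_{\{M_j>K_1\}}+CM_j1_{\{M_j\le K_1\}}\big)\,dx+\langle S,\mathcal L_n'\rangle.\tag{4.2}$$

*The sum in (4.2).* Fix $x$, and let $i\ge2$ be the first index with $M_i(x)\le K_1$. The sequence $k_jM_j(x)$ is nonincreasing, so $M_j\le K_1\theta^{i-j}$ for $j\ge i$. If $n<i$, the sum is negative. Otherwise it is at most
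$$-c\,\frac{k_i^\varepsilon-k_2^\varepsilon}{\theta^\varepsilon-1}+C'k_i^\varepsilon,$$
with $C'$ absolute. Once $\varepsilon$ is so small that $c/(\theta^\varepsilon-1)\ge C'$, this is bounded above independently of $x$ and $n$.

*The lower bound.* Let $\mathcal M$ be the Hardy–Littlewood maximal operator. By Proposition 4(b),
$$\liminf_n\mathcal L_n\ge\frac18\int u^2\sum_{k_j<|u|/4}k_j^\varepsilon-C\sum_jk_j^s\,|\{C\mathcal Mu\ge k_j\}|\ge\frac{4^{-\varepsilon}\|u\|_s^s-k_2^\varepsilon\|u\|^2}{8(\theta^\varepsilon-1)}-C\|u\|_s^s.$$
The last constant is absolute, because $\mathcal M$ is uniformly bounded on $L^s$ for $2\le s\le3$. Fix an absolute $\varepsilon$ small enough for the previous paragraph and for
$$\liminf_n\mathcal L_n(u)\ge\|u\|_s^s-C\|u\|^2.\tag{4.3}$$

*The source.* Call $j$ low if $ck_j<\|u\|_\infty$, with $c$ as in Proposition 4(d). For such $j$ we have $k_j\le C_0N^{1/8}$, and (c) gives
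$$\|\mathcal E_j'(u)\|_{H^1}\le C(\|u_x\|+k_j^{p/3}\|u\|).$$
For the other $j$, (d) gives
$$\|\mathcal E_j'(u)\|_{H^1}\le C\ell_j^{1/6}\|u\|_{H^{7/6}}\le C_0k_j^{-1/3}N^{7/24}.$$
Since $\varepsilon/8+p/24\le7/24$, summation yields $\|\mathcal L_n'\|_{H^1}\le C_0N^{7/24}$. By (4.1) and (4.2), $\frac d{dt}\mathcal L_n\le C_0N$.

*The initial value.* We have $|\mathcal E_j|\le C\|u\|^2$ for low $j$, and $|\mathcal E_j|\le C\ell_j^2\|u_x\|^2$ otherwise. Hence $\mathcal L_n(u)\le C_0(1+\|u\|_{H^1}^2)$. Now integrate in time, let $n\to\infty$, and use (4.3). ∎

Set $p_*=6+3\varepsilon$. Take $s=2$ if $p<6$, and $s=2+\varepsilon$ if $6\le p<p_*$. In both cases $\|u\|_s$ is controlled and $p<3s$. Testing (2.2) with $-u_{xx}$ gives
$$\tfrac12\tfrac d{dt}\|u_x\|^2+\|u_{xxx}\|^2\le C\big(\|F(u)\|+\|S\|_{H^{-1}}\big)\|u_{xxx}\|.$$
We have $\|u\|_\infty\le C\|u\|_s^{1-\vartheta}\|u_{xxx}\|^\vartheta$ with $\vartheta=2/(2+5s)$, and $N\le C_0(1+\|u_{xxx}\|^{4/3})$. Therefore
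$$\|F(u)\|\le Q(\|u\|_s)\|u_{xxx}\|^{\frac{2p+2-s}{2+5s}},\qquad\|S\|_{H^{-1}}\le C_0\big(1+\|u_{xxx}\|^{17/18}\big).$$
Both exponents are less than $1$. Young's inequality gives
$$\|u(t_1)\|_{H^1}\le Q\big(R_0+\|u(t_0)\|_{H^1}\big).$$
By (2.1), the solution is global.

For $t\ge1$, choose $t_0\in[t-1,t]$ with $\|u_{xx}(t_0)\|^2\le\int_{t-1}^t\|u_{xx}\|^2$. Then (2.1) gives $\|u(t)\|_{H^1}\le Q(\xi e^{-\alpha t}+\|g\|)$, where $\xi=\|u_0\|^2$. This is at most $Q(2\xi)\xi e^{-\alpha t}+Q(1+2\|g\|)$. For $t\le1$, take $t_0=0$. This proves Theorem 1, once (2.1) is established for (CH). ∎

## 5. Estimate (2.1) for (CH) with $q<3p/5$

Let $p\le6.1$, so that $q<4$. Put
$$D=\|u_{xx}\|^2,\qquad X=\int(1+|u|^q)u_x^2,\qquad Y=\int|u|^{p+2}.$$
Testing (CH) with $e^{-x}u$ on $(-1,1)$ gives
$$\frac d{dt}\int_{-1}^1e^{-x}u^2+c(D+Y)\le C(X+1+\|g\|^2).\tag{5.1}$$
We control $X$ by splitting according to amplitude and slope. For $k,m\ge1$ define
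$$E_{k,m}=\{k\le|u|\le2k,\ m\le|u_x|\le2m\},\qquad E^*_{k,m}=\{\tfrac k8\le|u|\le8k,\ \tfrac m8\le|u_x|\le8m\},$$
$$\ell=(k^{p-1}m)^{-1/4},\qquad n=\frac k{m\ell}=\Big(\frac{k^{1+p/3}}m\Big)^{3/4},\qquad\mu=k^q\ell^2.$$

**Lemma 6.** There are $n_0$ and $C$, independent of $k$ and $m$, with the following property. If $n\ge n_0$ and $\mu\le1/16$, there is a functional with $|\mathcal K_{k,m}(u)|\le C\|u\|^2$ such that solutions of (CH) satisfy
$$\frac{m^2}{\ell^2}|E_{k,m}|\le\frac d{dt}\mathcal K_{k,m}+C(D+\|g\|^2)+C(\mu+n^{-1})\frac{m^2}{\ell^2}|E^*_{k,m}|.$$
The functional vanishes when $k>C\|u\|_\infty$.

**Proof.** Let $U=u(\ell x,\ell^4t)/(m\ell)$ and $F_n=n^{1-p}F$. Apart from $g$, which we treat at the end,
$$\dot U=-U_{xxxx}-(\sigma F_n(U))_x-\Xi_x,\qquad|\Xi|\le C\mu(1+|U/n|^q)|U_x|.$$
Write $E,E^*$ for the rescaled sets.

Choose a smooth odd $\phi$, nonnegative on $\mathbb R_+$, equal to $1$ on $[\frac12,3]$, and supported in $\frac14\le|z|\le4$. Choose an even $h\in C_c^\infty(-4,4)$, nonincreasing on $\mathbb R_+$ and constant on $[-\frac14,\frac14]$, with $-h'$ large on $[\frac12,3]$. Define
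$$H=\sigma\phi(a/n)\,b\,h(b),\qquad e(x)=\int_{I_x}(U(y)-a(x))^2dy,\qquad\chi=\beta(e/\Lambda),\qquad\mathcal K=\int\chi H.$$
Fix $\Lambda$ so that $e<\Lambda$ whenever $|b|\le4$ and $d\le1$. Clearly $|\mathcal K|\le C\|U\|^2$. Put
$$W=\chi\big(H_a-(H_b)_x\big)-\chi_xH_b,\qquad\eta=\Lambda^{-1}\beta'(e/\Lambda)H.$$
Then $\dot{\mathcal K}=\int(W\dot a+\eta\dot e)$ and $(\chi(H-bH_b))_x=Wa_x+\eta e_x$. With $v=\sigma F_n'(a)$ and $\mathsf Dz=\dot z+vz_x$, it follows that
$$\dot{\mathcal K}=\int\chi v_x(H-bH_b)+\int(W\,\mathsf Da+\eta\,\mathsf De).\tag{5.2}$$

The first integrand is $-\chi F''(a/n)\phi(a/n)b^3h'(b)\ge0$. Call a cell *good* if $D_J\le\gamma$, where $\gamma$ is a small constant, and *bad* otherwise. By (2.3) and the choice of $h$, this integrand is at least $1$ at points of $E$ in good cells. Bad cells have total length at most $C\|U_{xx}\|^2$. So the first integral is at least $|E|-C\|U_{xx}\|^2$.

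The functions $W$ and $\eta$ are supported in
$$\Omega=\{\tfrac n4\le|a|\le4n,\ |b|\le4,\ e\le2\Lambda\}\cap\big(\{|b|\ge\tfrac14\}\cup\{e\ge\Lambda\}\big).$$
With $a$ and $v$ evaluated at $x$,
$$\mathsf De=2\int_{I_x}(U-a)(\dot U+vU_y)\,dy-2\,\mathsf Da\int_{I_x}(U-a)\,dy.\tag{5.3}$$
The fourth derivative contributes $-2[(U-a)U_{yyy}-U_yU_{yy}]_{x-1}^{x+1}-2d$ to the first term. In $\int\eta\,\mathsf De$ we integrate by parts once in $x$, to remove $U_{yyy}(x\pm1)$. We now estimate the second integral in (5.2) cell by cell.

*Good cells meeting $\Omega$.* For large $n$ and small $\gamma$, we have $J'\subset E^*$, so $\sigma$ is constant on $J'$. Near $J\cap\Omega$ we have $\chi=1$ and $\eta=0$, and $|W|\le C(n^{-1}+\sqrt d)$. Also
$$F_n(U(x+y))=F_n(a)+F_n'(a)(U(x+y)-a)+\tfrac12F_n''(a)b^2y^2+O(n^{-1}+\sqrt d).$$
Since $\rho'$ is odd, $|\mathsf Da|\le C(n^{-1}+\sqrt d+\mu)$. The cell contributes $O(D_J+n^{-1}+\mu)$.

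*Bad cells meeting $\Omega$.* Write $N=N_J\le CD_J$. Fix $x_0\in J\cap\Omega$, and let $w=U-a(x_0)$. The windows centred in $J\cap\Omega$ overlap in length at least $1$. Hence $|a(x)-a(x_0)|\le C$ for $x\in J\cap\Omega$, and (2.5) applies to $w$.

Put $w_*(x)=1+|w(x-1)|+|w(x+1)|$. On $J\cap\Omega$ the derivatives of $a$ are bounded and $|W|+|\eta|+|\eta_x|\le Cw_*^2$. Thus $\int_J(|W|+|\eta|)\le C$. We also have $|\Xi|\le CN^{1/2}|w_x|$ on $\tilde J$, and
$$|F_n'(z)-F_n'(a)|\le C(|z-a|+|z-a|^7)\qquad(z\in\mathbb R).$$
Set $n_J=n$ if $\tilde J$ contains a jump of $\sigma$, and $n_J=0$ otherwise. Since $U=0$ at a jump, $n_J\le CN^{1/8}$. Moving the derivatives onto $\rho$, we obtain
$$|\mathsf Da|\le C\int_{I_x}\big(1+|w|^8+n_J^2+|\Xi|\big)\le CN^{3/4}.$$
This handles all terms containing $\mathsf Da$. The remaining terms come from the first integral in (5.3).

- The convective integrand $(U-a)(\sigma F_n'(U)-v)U_y$ is an exact derivative where $\sigma$ is constant. Its primitive vanishing at $U=a$ is $O(n^3)$ at a jump. Its integral over $I_x$ is therefore $O(w_*^9+n_J^3)$, which contributes $O(N^{7/8})$.
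- The fourth derivative contributes at most $CD_J+C\sum_\pm\int_{J\cap\Omega}(w_*^3+|w_x(x\pm1)|)\,|w_{xx}(x\pm1)|\,dx\le CN$.
- The source gives $-2[(U-a)\Xi]_{x-1}^{x+1}+2\int_{I_x}U_y\Xi$, which contributes $O(N)$.

Each bad cell thus contributes $O(D_J)$. Altogether,
$$|E|\le\dot{\mathcal K}+C\|U_{xx}\|^2+C(\mu+n^{-1})|E^*|.$$
Now set $\mathcal K_{k,m}(u)=m^2\ell^3\mathcal K(U)$ and scale back.

It remains to include $g$. For any variation $\dot U$, we have $|\dot a|+|\dot e|\le C\|\dot U\|_{L^2(J')}$ on $J\cap\Omega$. At most $C\|U\|^2$ cells meet $\Omega$, so $\|\mathcal K'(U)\|\le C\|U\|$. Hence $g$ contributes at most $C\|g\|\|u\|\le C(\|g\|^2+D)$. ∎

**Summation.** Let $\nu>0$ be small and let $k_0$ be a large dyadic number. Below, $o(1)$ refers to $k_0\to\infty$ with $\nu$ fixed. Consider the dyadic pairs with
$$k\ge k_0,\qquad k^{1+p/5}\le m\le\nu k^{1+p/3}.$$
For these pairs $n\ge\nu^{-3/4}$ and $\mu=k^{q-3p/5}(k^{1+p/5}/m)^{1/2}$. Since $q<3p/5$, we have $\sum\mu=o(1)$.

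Multiply Lemma 6 by $\mu$ and sum. Only finitely many of the functionals are nonzero on a compact time interval. Since $\mu m^2\ell^{-2}=k^qm^2$ and $\sum k^qm^2|E^*_{k,m}|\le CX$, we get
$$\int_{\bigcup E_{k,m}}|u|^qu_x^2\le\frac d{dt}\mathcal K_*+o(1)(D+\|g\|^2)+\big(C\nu^{3/4}+o(1)\big)X,\tag{5.4}$$
where $|\mathcal K_*|\le o(1)\|u\|^2$.

Let $z=32|u_x|/(\nu|u|^{1+p/3})$. A point with $z\le2$ outside $\bigcup E_{k,m}$ has $|u|\le k_0$ or $|u_x|\le2|u|^{1+p/5}$. Since $q+2p/5<p$, the contribution of these points to $X$, together with $\|u_x\|^2$, is at most $o(1)(D+Y)+C_{k_0}$.

For $z\ge2$, integrate the derivative of the Lipschitz function $u|u|^qu_x(1-\beta(z))$, taken to be $0$ where $u=0$. With $C$ independent of $\nu$, this gives
$$\int_{\{z\ge2\}}|u|^qu_x^2\le C\int_{\{z\le2\}}|u|^qu_x^2+C\int_{\{z\ge1\}}|u|^{q+1}|u_{xx}|.$$
The last integral is at most $C\nu^{-1}k_0^{q/2-p/3}\sqrt{XD}+C_{k_0}\sqrt D$, and $q/2<p/3$.

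Combine these bounds with (5.4). Choosing $\nu$ small and then $k_0$ large, we obtain
$$X\le C\frac d{dt}\mathcal K_*+o(1)(D+Y+\|g\|^2)+C_{k_0}.$$
Insert this in (5.1). For large $k_0$, the resulting functional $\mathcal V=\int_{-1}^1e^{-x}u^2-C\mathcal K_*$ is comparable to $\|u\|^2$ and satisfies
$$\mathcal V'+c(D+Y)\le C(1+\|g\|^2).$$
Poincaré's and Gronwall's inequalities give (2.1). This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

Let $w=u_{xx}+f(u)\in H_0^1$ and $A=\|u\|_\infty$. Testing (CH) with $w$ gives
$$-E'=\|w_x\|^2+\int F(u)w_x+\int gw\ge\tfrac12\|w_x\|^2-C(A^{2p+2}+\|g\|^2).\tag{6.1}$$

We claim that $E\le0$ implies $A^{q+1}\le C\|w_x\|$. Put $\Psi=\frac12u_x^2+G(u)$. Since $(\Psi-uw)_x=-uw_x$, the oscillation of $\Psi$ is at most $CA\|w_x\|$. Also $\int uw=(q+2)\int G(u)-\|u_x\|^2$. So $E\le0$ gives
$$0\le\int\Psi\le2\int G(u)\le\frac2q\int uw\le CA\|w_x\|.$$
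Hence $\|\Psi\|_\infty\le CA\|w_x\|$. At a maximum point of $|u|$ we have $|\Psi|=A^{q+2}/(q+2)$, which proves the claim.

Now $-E\le CA^{q+2}$ and $q>p$. Therefore, whenever $-E$ exceeds a suitable $E_*$, (6.1) gives
$$(-E)'\ge cA^{2q+2}\ge c(-E)^{(2q+2)/(q+2)}.$$
The exponent exceeds $1$, so the solution cannot be global. Large multiples of a nonnegative bump function satisfy the hypothesis. ∎

## 7. Proof of Theorem 3

With $y=1-x\in(0,2)$ and $h=f(u)+g$, the problem becomes
$$u_t=u_{yyy}-F(u)_y+h,\qquad u(0)=u_y(0)=u(2)=0.$$
Since $q\le p$, we have $|h|\le C(1+|F(u)|)+|g|$. Put $\mathcal D=\|u_{yy}\|^2+\|F(u)\|^2$. We first consider solutions with $u\in L^\infty_tH^3$ and $u_t\in L_t^2H_0^1$.

**The weighted energy.** Let $\varphi=e^{-Ly}$ and $w=u_{yy}-F(u)$, so that $u_t=w_y+h$. Put $\mathcal Y_1=\int\varphi\big(\frac12u_y^2+\frac{|u|^{p+2}}{p+2}\big)$. Then $\mathcal Y_1'=\int\varphi(Lu_y-w)u_t$, and integration by parts gives
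$$\begin{aligned}\mathcal Y_1'+L\int\varphi\big(\tfrac12w^2+u_{yy}^2+F'(u)u_y^2\big)={}&\tfrac12u_{yy}(0)^2+\varphi\big(Lu_yu_{yy}-\tfrac12u_{yy}^2\big)\big|_{y=2}\\&+L^2\int\varphi u_yu_{yy}+\int\varphi(Lu_y-w)h.\end{aligned}$$
We have $F'\ge0$ and $\frac12w^2+u_{yy}^2\ge\frac14(u_{yy}^2+F(u)^2)$. Fix $L$ large enough to absorb $\int\varphi|wh|$, up to $C(1+\|g\|^2)$.

The term at $y=2$ is at most $C\|u_y\|_\infty^2$. By interpolation and $p>0$, $\|u_y\|_\infty^2\le\delta\mathcal D+C_\delta$ for every $\delta>0$. The remaining terms are absorbed in the same way, so
$$\mathcal Y_1'+c\mathcal D\le\tfrac12u_{yy}(0)^2+C(1+\|g\|^2).\tag{7.1}$$

**The Hardy weight.** Put $v=u/y^2$. Direct differentiation gives
$$vu_{yyy}=\big(y^2vv_{yy}-\tfrac12y^2v_y^2+4yvv_y+v^2\big)_y-3yv_y^2.$$
As $y\to0$ we have $v\to\frac12u_{yy}(0)$, $yv_y\to0$ and $y^2v_{yy}\to0$. At $y=2$ the bracket equals $-2v_y^2\le0$. Therefore
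$$2\int vu_{yyy}\le-\tfrac12u_{yy}(0)^2.$$
Also
$$-2\int vF(u)_y=-\frac{4(p+1)}{p+2}\int\frac{|u|^{p+2}}{y^3}\le-2\int\frac{|u|^{p+2}}{y^3}.$$
Hardy's inequality $\|v\|\le C\|u_{yy}\|$ and the bound $Cy^{-2}\le y^{-3}+C'$ give
$$2\int|vh|\le\int\frac{|u|^{p+2}}{y^3}+\delta\mathcal D+C_\delta(1+\|g\|^2).$$
Hence
$$\frac d{dt}\int\frac{u^2}{y^2}\le-\tfrac12u_{yy}(0)^2+\delta\mathcal D+C_\delta(1+\|g\|^2).\tag{7.2}$$

The boundary terms in (7.1) and (7.2) cancel. Thus $\mathcal Y=\mathcal Y_1+\int u^2/y^2$ satisfies
$$\mathcal Y'+c\mathcal D\le C(1+\|g\|^2).\tag{7.3}$$
By Hardy's inequality, $\mathcal Y$ is comparable to $\|u_y\|^2+\|u\|_{p+2}^{p+2}$. Since $\|u_y\|^2\le\|u\|\|u_{yy}\|$, this is at most $C\mathcal D^{(p+2)/(2p+2)}$. Comparison with the resulting ODE gives
$$\mathcal Y(t)\le C(1+\|g\|^2)+\min\big\{\mathcal Y(0),\,Ct^{-1-2/p}\big\}.\tag{7.4}$$

**Existence and uniqueness.** Let $\mathcal A=\partial_y^3$, defined on the $H^3$ functions satisfying the boundary conditions. It is dissipative and invertible, so it generates a contraction semigroup on $L^2$. Let $X_T=C([0,T];L^2)\cap L^2(0,T;H_0^1)$. Testing $z_t=\mathcal Az+h_1+h_2$ with $(3-y)z$, and using density, gives
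$$\|z\|_{X_T}\le C\big(\|z(0)\|+\|h_1\|_{L^1_tL^2}+\|h_2\|_{L^2_tH^{-1}}\big).\tag{7.5}$$

Modify $F$ and $f$ outside $[-R,R]$ so that they have bounded derivatives. Then $\mathcal N(u)=-F(u)_y+f(u)+g$ is globally Lipschitz from $L^2$ to $H^{-1}$. By (7.5) and contraction, the modified problem has a unique global mild solution. It depends Lipschitz continuously in $X_T$ on $u_0\in L^2$. In particular, bounded solutions of the original problem are unique.

Suppose $u_0\in D(\mathcal A)$. Applying (7.5) to $u-u_0$ gives $\|u(\tau)-u_0\|\le C\tau$ for small $\tau$. Lipschitz dependence, applied to time translates, then gives $u_t\in L^\infty_tL^2\cap L_t^2H_0^1$. Thus $u\in C_tH_0^1$, and the equation gives $u\in L_t^\infty D(\mathcal A)$.

So (7.3) and (7.4) hold as long as $\|u\|_\infty<R$. If $R$ is large in terms of $\|u_0\|_{H^1}$ and $\|g\|$, (7.4) shows that this level is never reached. Approximating $u_0\in H_0^1$ by $C_c^\infty$ data now gives a global solution satisfying the stated $H^1$ bound. By (7.3), it also satisfies $u\in L^2(0,T;H^2)$ and $u_t\in L^2(0,T;H^{-1})$.

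**Smoothing.** Let $\Delta_\tau$ be the forward difference quotient in time, and put $z=t\Delta_\tau u$. Then $z(0)=0$ and
$$z_t=\mathcal Az+t\Delta_\tau\mathcal N(u)+\Delta_\tau u,\qquad\|t\Delta_\tau\mathcal N(u)\|_{H^{-1}}\le C_R\|z\|.$$
The term $\Delta_\tau u$ is bounded in $L^2(0,1;H^{-1})$, uniformly for $\tau\le1$. By (7.5) and Gronwall's inequality, $t\|u_t\|\le Q(\|u_0\|_{H^1}+\|g\|)$ on $(0,1]$. The equation and weak continuity give $u(t)\in D(\mathcal A)$ and a bound of the same form for $t\|u(t)\|_{H^3}$. Restarting at time $\max\{t/2,t-1\}$ and using (7.4) gives the $H^3$ bound independent of $u_0$. ∎
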